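\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\G}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\title{Tiling tripartite graphs with $K_{h,h,h}$:\\ The extreme case via Hall's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h\ge2$ and let $N$ be a large multiple of $h$. Hogenson, Martin and Zhao proved that a tripartite graph with classes of size $N$ has a $K_{h,h,h}$-factor once each vertex has $2N/3+2h-1$ neighbors in both other classes. They found the threshold exactly when $6h\mid N$, and to within $1$ when $3h\nmid N$. We give a short proof of all their bounds. The analysis of the near-extremal configurations is replaced by an application of Hall's theorem to each vertex class. We also reprove the two stability theorems that their argument quotes, so only standard tools are assumed.
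\end{abstract}

\section{Introduction}

An \emph{$H$-factor} of a graph $G$ is a family of vertex-disjoint copies of $H$ that covers $V(G)$. The minimum degree that forces a $K_t$-factor was found by Hajnal and Szemer\'edi~\cite{HaSz}. For general $H$, Alon and Yuster~\cite{AY} gave an asymptotic bound, and K\"uhn and Osthus~\cite{KO} determined the threshold up to an additive constant.

This paper concerns the multipartite problem. Write $\G_t(N)$ for the family of $t$-partite graphs whose classes $V_1,\dots,V_t$ all have size $N$. For $G\in\G_t(N)$, let $\delta^*(G)$ be the least number of neighbors that a vertex has in a class other than its own. Let $K_t(h)$ be the complete $t$-partite graph with parts of size $h$.

Fischer~\cite{Fi} conjectured that $\delta^*(G)\ge(1-1/t)N$ forces a $K_t$-factor. For large $N$ this holds with one exceptional graph, which occurs when $t$ and $N/t$ are odd integers. The case $t=3$ is due to Magyar and Martin~\cite{MM} and the general case to Keevash and Mycroft~\cite{KM}. For $K_t(h)$-factors, Zhao~\cite{Zh} found the exact threshold when $t=2$. The asymptotic threshold was found by Martin and Zhao~\cite{MZ} for $t=3$ and by Martin and Skokan~\cite{MS} for all $t$.

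Denote by $f(N,h)$ the least integer $f$ for which $\delta^*(G)\ge f$ forces a $K_{h,h,h}$-factor in $G\in\G_3(N)$. Our purpose is to give a simpler proof of the following theorem.

\begin{theorem}[Hogenson, Martin and Zhao~\cite{HMZ}]\label{thm:main}
Fix $h\ge2$, and let $N=(6q+r)h$, where $0\le r<6$ and $q$ is sufficiently large. Then
\[
\begin{array}{rcll}
&f(N,h)&=\frac{2N}{3}+h-1&\text{if } r=0,\\[3pt]
h\left\lceil\frac{2N}{3h}\right\rceil+h-2\le&f(N,h)&\le h\left\lceil\frac{2N}{3h}\right\rceil+h-1\quad&\text{if } r=1,2,4,5,\\[3pt]
\frac{2N}{3}+h-1\le&f(N,h)&\le\frac{2N}{3}+2h-1&\text{if } r=3.
\end{array}
\]
\end{theorem}

As noted in~\cite{HMZ}, the upper bounds also give an $H$-factor for each $3$-colorable graph $H$ of order $h$, since three copies of $H$ tile $K_{h,h,h}$.

It is convenient to count non-neighbors. The \emph{non-degree} of $G$ is $N-\delta^*(G)$. Throughout,
\[
T=h\left\lfloor\frac{N}{3h}\right\rfloor=N-h\left\lceil\frac{2N}{3h}\right\rceil .
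\]
The lower bounds amount to the next proposition, which is proved in Section~\ref{sec:lower}.

\begin{proposition}\label{prop:lower}
Let $h\ge2$ and let $N$ be a large multiple of $h$. Some $G\in\G_3(N)$ with no $K_{h,h,h}$-factor has non-degree $T-h+2$ if $3h\mid N$, and $T-h+3$ otherwise.
\end{proposition}

For the upper bounds we fix $h$ and work with sequences of graphs in which $N\to\infty$. Vertex sets depend on the member of the sequence, and all estimates are uniform over the vertices concerned. We write $\Omega(N^a)$ for a quantity that is at least $cN^a$ for some constant $c>0$ and all large $N$.

\begin{definition}
A sequence of graphs $G\in\G_t(N)$ is \emph{extremal} if there are sets $A_i\subseteq V_i$, $1\le i\le t$, each of size $N/t+o(N)$, whose union spans $o(N^2)$ edges.
\end{definition}

\begin{theorem}\label{thm:nonext}
Let $t\in\{2,3\}$, and consider a sequence of graphs $G\in\G_t(N)$ with $h\mid N$ and non-degree at most $N/t+o(N)$. If no subsequence is extremal, then $G$ has a $K_t(h)$-factor for all large $N$.
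\end{theorem}

Theorem~\ref{thm:nonext} is due to Zhao~\cite[Theorem 9]{Zh} for $t=2$ and to Martin and Zhao~\cite[Theorem 1.4]{MZ} for $t=3$. Both results are quoted in~\cite{HMZ}. We give a common proof in Section~\ref{sec:nonext}, which a reader who accepts them may skip. The main work is the following statement, proved in Section~\ref{sec:ext}.

\begin{theorem}\label{thm:upper}
Let $N=(6q+r)h$, where $r\in\{0,4\}$ and $q$ is sufficiently large. Every $G\in\G_3(N)$ of non-degree at most $T-h+1$ has a $K_{h,h,h}$-factor.
\end{theorem}

The proof in~\cite{HMZ} classifies the near-extremal graphs and tiles each type separately. Ours treats them all at once: we describe six places in which vertices can be tiled, and check Hall's condition for distributing each class among them. We keep three ideas from~\cite{HMZ}: stars are used to move vertices, sets are split at random, and $K_{h,h}$-factors are extended to $K_{h,h,h}$-factors.

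Outside Section~\ref{sec:nonext}, the only external results needed are Hall's theorem, Chernoff's bound and \emph{supersaturation}~\cite{Er,ES}. The last says that a $t$-partite graph on $O(N)$ vertices with $\Omega(N^t)$ copies of $K_t$ has $\Omega(N^{th})$ copies of $K_t(h)$. We call a copy of $K_t(h)$ a \emph{tile}, with $t=3$ until Section~\ref{sec:nonext}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:lower} gives the lower bounds. Suppose that $\delta^*(G)$ is at least the stated upper bound. Then the non-degree is at most $2qh-h+1$ if $r\le3$, and at most $(2q+1)h-h+1$ if $r\ge4$. Since $G$ has $\Omega(N^3)$ triangles, we can delete $r$ disjoint tiles in the first case and $r-4$ in the second. This does not increase the non-degree, so Theorem~\ref{thm:upper} applies to the remaining graph.
\end{proof}

\section{Lower bound}\label{sec:lower}

Up to small changes, the constructions in this section are those of~\cite{MZ,HMZ}.

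For fixed $d\ge0$ and large $m$, let $Q(m,d)$ have three copies of $\mathbb Z_m$ as its classes. Join $x$ in each class to $x+2^a$, for $0\le a<d$, in the cyclically next class. Any two classes induce a $d$-regular graph. That graph has no $4$-cycle, because a sum of two powers of $2$ determines its summands. There is no triangle, because $0<2^a+2^b+2^c<m$.

Suppose that $Q(m,d)$ is an induced subgraph of $G\in\G_3(N)$, with one class in each $V_i$. The three parts of a tile lie in different classes of $G$. Hence a tile meets $Q(m,d)$ either within one class or in a star with at most $\min\{d,h\}$ leaves, all in one class.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
In each case we prescribe some disjoint induced subgraphs and add all other edges between distinct classes. The non-degree is then the largest value of $m-d$ among the prescribed graphs.

If $3h\mid N$, prescribe $Q(T+1,h-1)$. A tile covers at most $h$ of its $N+3$ vertices, so $N/h$ tiles cannot cover it.

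If $3h\nmid N$, prescribe $Q_1=Q(T+1,h-2)$. When $h\ge3$, also prescribe $Q_2=Q(T,h-3)$ and $Q_3=Q(N-2T-1,\,N-3T+h-4)$. We claim that no tile meets $Q_1$ in two classes. For $h=2$ this is clear, as $Q_1$ has no edges. For $h\ge3$, such a tile has at most $h-1$, $h$ and $h+1$ vertices in $Q_1$, $Q_2$ and $Q_3$, respectively, so all three bounds are attained. Then $Q_2$ and $Q_3$ each contain a whole part of the tile, and only one part can meet $Q_1$. This proves the claim. Covering $Q_1$ therefore takes at least $3(T/h+1)>N/h$ tiles.
\end{proof}

\section{The extreme case}\label{sec:ext}

Suppose that Theorem~\ref{thm:upper} is false, and take a sequence of counterexamples with the same $r$. By Theorem~\ref{thm:nonext} we may assume that it is extremal, with sets $A_1,A_2,A_3$. Put $B_i=V_i\setminus A_i$.

\medskip
\noindent\textbf{Brief outline of the proof.} We divide $G$ into six balanced tripartite graphs and tile them separately. Part~1 describes their approximate positions, called frames. Part~2 says which vertices may be put in which frames, and shows that the required sizes can be met exactly. Part~3 makes the division nearly random, and Part~4 tiles each of the six graphs. The proofs of two counting lemmas are postponed to Section~\ref{sec:lemmas}.

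\subsection{Part 1: Six frames}

A \emph{third} is a subset of one class that has size $N/3+o(N)$. A pair of sets in different classes is \emph{sparse} if it has $o(N^2)$ edges, and \emph{full} if it has $o(N^2)$ non-edges. If thirds $P\subseteq V_i$ and $Q\subseteq V_j$ form a sparse pair, then the non-degree bound shows that $(P,V_j\setminus Q)$ is full. In particular, $(A_i,B_j)$ is full for $i\ne j$.

A \emph{frame} will be a triple $F=(F_1,F_2,F_3)$ of sets $F_i\subseteq V_i$, called its \emph{sides}. For each $k$ we define two frames with $F_k=A_k$, and say that they have \emph{apex} $k$. Let $i,j$ be the other two indices.
\begin{itemize}
\item If along some subsequence there is a sparse pair of thirds $P\subseteq B_i$, $Q\subseteq B_j$, pass to that subsequence. Take $(F_i,F_j)$ to be $(P,B_j\setminus Q)$ in one frame and $(B_i\setminus P,Q)$ in the other.
\item Otherwise take $(F_i,F_j)=(B_i,B_j)$ in both frames. We call these frames \emph{wide}, and still count them as two frames.
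\end{itemize}
The six frames have the following properties.
\begin{itemize}
\item[(F1)] A side that is a third forms a full pair with each other side of its frame.
\item[(F2)] No two frames share two thirds, and no third is a side of three frames.
\end{itemize}
The first is immediate. For the second, note that the two frames with apex $k$ share no third except $A_k$, while frames with different apexes $k,k'$ have different sides in both $V_k$ and $V_{k'}$. In particular, a third inside $B_i$ is a side of at most one frame for each of the two apexes other than $i$.

Pass to a subsequence on which any two sides differ in either $o(N)$ or $\Omega(N)$ vertices. If two distinct sides differ in $o(N)$ vertices, they come from two nearly equal partitions of some $B_i$ into thirds. We then use one of these partitions in place of the other, which preserves (F1) and (F2). Now fix a constant $\beta>0$, small in terms of $h$, such that any two distinct sides in the same class together contain at least $T+2\beta N$ vertices.

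A vertex is \emph{weak} at a side $Y$ in another class if it has fewer than $\beta N$ neighbors in $Y$. Since the non-degree is at most $T$, we obtain:
\begin{itemize}
\item[(F3)] A vertex is weak at no more than one side in each other class, and any such side is a third.
\end{itemize}

Put two vertices of a class in the same \emph{cell} if they lie in the same sides and are weak at the same sides. There are boundedly many cells, so on a further subsequence each has size $o(N)$ or $\Omega(N)$. Choose $0<\eta=o(1)$ so that each full pair in (F1) has at most $\eta^2N^2$ non-edges. Call a vertex \emph{typical} if its cell has size $\Omega(N)$ and it lies in at most $\eta N$ non-edges of each of these pairs. All but $o(N)$ vertices are typical. By (F1) and (F3), a typical vertex in a side of $F$ is weak at no side of $F$.

Finally, each frame gets a \emph{quota}, the number of vertices it is to receive from each class. If $r=0$, then $T=2qh$, and we make every quota $qh$.

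If $r=4$, then $T=(2q+1)h$. Four \emph{heavy} frames get quota $(q+1)h$, and two \emph{light} frames get quota $qh$. The heavy frames are both frames with apex $3$, one frame $F$ with apex $1$, and one frame with apex $2$ that covers at least half of $B_3\setminus F_3$. Their sides cover $V_1$, $V_2$ and all but at most $N/6+o(N)$ vertices of $V_3$.

In both cases the quotas add up to $N$, and:
\begin{itemize}
\item[(F4)] Any four frames have total quota at least $2T$. Any set of two or more frames, other than the pair of light frames, has total quota at least $T$.
\end{itemize}

\subsection{Part 2: Hall's condition}

The term $h-1$ in the degree condition is used only in the next lemma.

\begin{lemma}\label{lem:stars}
There is a family of vertex-disjoint stars $K_{1,h}$, each labeled by a side, with the following properties. A star labeled $Y$ has its center weak at $Y$, and its leaves are typical vertices of $Y$. For each side $Y$, at most $T$ vertices of each class are weak at $Y$ without being the center of a star labeled $Y$.
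\end{lemma}

Fix such a family. A side $Y$ \emph{blocks} a vertex $v$ if $v$ is weak at $Y$ and is not the center of a star labeled $Y$. Thus a side blocks at most $T$ vertices of each class. A vertex \emph{fits} a frame if no side of that frame blocks it. In particular, typical vertices in the sides of $F$ fit $F$.

\begin{lemma}\label{lem:hall}
Each vertex can be assigned to a frame that it fits, so that every frame receives exactly its quota from each class.
\end{lemma}

\begin{proof}
Fix a class $V_i$, and let $j,k$ be the other indices. Let $\cS$ be a nonempty set of frames, and let $U$ be the set of vertices of $V_i$ that fit no frame in $\cS$. By Hall's theorem, it is enough to show that $|U|$ is at most the total quota of the frames outside $\cS$. We may assume that $U\ne\emptyset$.

Suppose that $|\cS|\le2$, and take $F\in\cS$. Every vertex of $U$ is blocked by $F_j$ or by $F_k$. So $|U|\le2T$, which suffices by (F4).

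Suppose that $|\cS|\ge3$, and take $u\in U$. By (F3), $u$ is blocked by at most two sides, both thirds, and every frame in $\cS$ has one of them as a side. Hence $|\cS|\le4$ by (F2), and two frames $F,F'\in\cS$ share a third, say $Y=F_j=F'_j$. No vertex is blocked by both $F_k$ and $F'_k$: by (F3) these would be the same third, contrary to (F2). Therefore $Y$ blocks all of $U$, and $|U|\le T$.

By (F4), this suffices unless $\cS$ consists of the four heavy frames. In that case $U$ contains no typical vertex of their sides, so $|U|\le N/6+o(N)<2qh$.
\end{proof}

\subsection{Part 3: Assigning vertices}

We need an assignment as in Lemma~\ref{lem:hall} that is nearly random and keeps the necessary stars together.

\paragraph{Step 1: A random assignment.}
For a side $Y$, put $p(Y)=1/2$ if $Y$ is a third and $p(Y)=1/4$ otherwise. Independently assign each $v\in V_i$ to a frame $F$ with $v\in F_i$, choosing $F$ with probability $p(F_i)$. For every $v$ these probabilities add up to $1$. Let $X_i^F$ be the set of vertices of $V_i$ assigned to $F$. By Chernoff's bound there is an outcome in which, for all $F$ and $i$,
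\begin{equation}\label{eq:random}
|X_i^F\cap Z|=p(F_i)|Z|+o(N)
\end{equation}
whenever $Z\subseteq F_i$ is a union of cells, or is obtained from $F_i$ by prescribing adjacency or non-adjacency to one or two vertices. (There are $O(N^2)$ such sets.) In particular, $|X_i^F|=N/6+o(N)$. We will reassign only $o(N)$ vertices, so~\eqref{eq:random} will remain true.

\paragraph{Step 2: Meeting the quotas.}
Withdraw the vertices that are not typical, and $o(N)$ further vertices, so that no quota is exceeded. Every vertex that is still assigned fits its frame.

For each class, give each frame as many slots as its quota, and join each vertex to the slots of the frames it fits. Our assignment is a matching in this bipartite graph that misses $o(N)$ vertices. By Lemma~\ref{lem:hall} there is a perfect matching, so we can complete ours along $o(N)$ augmenting paths. Slots of the same frame have the same neighbors, so a shortest augmenting path contains at most six slots. Thus we meet all quotas, with every vertex fitting its frame, after reassigning $o(N)$ vertices.

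\paragraph{Step 3: Moving the leaves.}
Call a star labeled $Y$ \emph{active} if its center is assigned to a frame $F$ that has $Y$ as a side. Such a center is not a typical vertex of a side of $F$, so only $o(N)$ stars are active.

Suppose that a leaf $u$ of this star is assigned to a frame $F'\ne F$. The cell of $u$ lies in $Y$ and has size $\Omega(N)$. By~\eqref{eq:random}, it contains a vertex $u'$ that is assigned to $F$ and lies in no active star. Exchange $u$ and $u'$. As a typical vertex of $Y$, the vertex $u$ fits $F$. Also, $u$ fits $F'$ and is not a center, so it is weak at no side of $F'$, and the same then holds for $u'$. Hence $u'$ fits $F'$, and the set of active stars is unchanged. After $o(N)$ exchanges, each active star is assigned entirely to one frame.

\subsection{Part 4: Completing the $K_{h,h,h}$-factor}

Fix a frame $F$ and write $X_i=X_i^F$. These three sets have the same size, a multiple of $h$, and it remains to tile their union. We use the following consequence of~\eqref{eq:random}.

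\begin{lemma}\label{lem:wide}
If $F$ is wide, with $(F_i,F_j)=(B_i,B_j)$, then there are $\Omega(N^2)$ edges between any sets $P\subseteq X_i$ and $Q\subseteq X_j$ of size at least $N/12-o(N)$.
\end{lemma}

\paragraph{Step 1: Covering the exceptional vertices.}
Call a vertex of $X_i$ \emph{exceptional} if it is not a typical vertex of $F_i$. There are $o(N)$ exceptional vertices, and we cover them one at a time. Let $v$ be the next one, say $v\in X_1$.

Let $Z_i$ consist of the uncovered vertices of $X_i$ that are not exceptional, are not leaves of active stars, and, if $i\ne1$, are adjacent to $v$. By~\eqref{eq:random}, $|Z_i|\ge\beta N/4-o(N)$ unless $v$ is weak at $F_i$. Moreover, $|Z_i|\ge N/12-o(N)$ if $F_i=B_i$.

Since $v$ fits $F$ and is the center of at most one star, it is weak at no more than one side of $F$. If it is weak at $F_k$, let $L\subseteq X_k$ be the set of leaves of its star. Otherwise, let $k$ be the apex of $F$ and let $L$ be any $h$ vertices of $Z_k$. Either way, $L$ consists of typical vertices of the third $F_k$.

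Let $i,j$ be the other two indices. There are $\Omega(N^2)$ edges between $Z_i$ and $Z_j$. This follows from (F1) if $F_i$ or $F_j$ is a third, and from Lemma~\ref{lem:wide} if neither is. All but $o(N)$ vertices of $Z_i\cup Z_j$ are adjacent to all of $L$, so supersaturation gives a $K_{h,h}$ in $(Z_i,Z_j)$ that forms a tile with $L$. The vertices of this tile in $V_2\cup V_3$ are all adjacent to $v$. Replace one of its vertices in $V_1$ by $v$, and remove the resulting tile.

\paragraph{Step 2: Covering the rest.}
What remains are sets $X_i'\subseteq F_i$ of typical vertices. They have a common size $N/6+o(N)$, divisible by $h$. Let $k$ be the apex of $F$ and let $i,j$ be the other indices.

The bipartite graph $(X_i',X_j')$ has non-degree at most $N/12+o(N)$ and no extremal subsequence. For a wide frame this follows from~\eqref{eq:random} and Lemma~\ref{lem:wide}; for any other frame the non-degree is $o(N)$. By Theorem~\ref{thm:nonext} with $t=2$, this graph has a $K_{h,h}$-factor.

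Partition $X_k'$ into $h$-sets, and join an $h$-set to a member of the factor if together they form a tile. By typicality, this balanced auxiliary bipartite graph has non-degree $o(N)$, so it has a perfect matching. This tiles $X_1\cup X_2\cup X_3$.

Doing the same for all six frames gives a $K_{h,h,h}$-factor of $G$. This contradiction proves Theorem~\ref{thm:upper}.\qed

\subsection{Proofs of lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:stars}]
Here the implicit constants depend only on $h$. Given a side $Y$ and another class, let $R$ be the set of vertices of that class that are weak at $Y$. If $|R|=T+s$ with $s\ge1$, we need $s$ stars labeled $Y$ with centers in $R$. In that case $Y$ is a third, so there are at most $30$ pairs $(R,Y)$ to consider. Counting non-edges gives $|R|(|Y|-\beta N)\le T|Y|$, and hence $s=O(\beta T)$.

Choose the stars greedily, treating the pairs in nondecreasing order of $s$. When we seek a star for $(R,Y)$, the set $W$ of vertices in earlier stars has size at most $30(h+1)s$. The set $Y'$ of typical vertices of $Y\setminus W$ therefore has size at least $(1-O(\beta))T$. Each vertex of $Y'$ has at least $s+h-1$ neighbors in $R$, and each vertex of $R\cap W$ has fewer than $\beta N$ neighbors in $Y'$. Since $\beta$ is small,
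\[
e(R\setminus W,Y')\ge(s+h-1)|Y'|-30(h+1)s\beta N\ge(s+h-1)(1-O(\beta))T>(h-1)|R|.
\]
The last step uses $s\ge1$ and $|R|\le(1+O(\beta))T$. So some vertex of $R\setminus W$ has $h$ neighbors in $Y'$, and this gives the next star.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wide}]
Otherwise some such pair $(P,Q)$ is sparse along a subsequence. Choose $x\in P$ with $o(N)$ neighbors in $Q$, and $y\in Q$ with $o(N)$ neighbors in $P$. Put $P^*=B_i\setminus N(y)$ and $Q^*=B_j\setminus N(x)$.

All but $o(N)$ vertices of $P$ lie in $P^*\cap X_i$. By~\eqref{eq:random}, this set has size $|P^*|/4+o(N)\le N/12+o(N)$. Hence $P^*$ is a third, and $P$ differs from $P^*\cap X_i$ in $o(N)$ vertices. The same holds for $Q$ and $Q^*$. Applying~\eqref{eq:random} to neighborhoods in $Q^*$, and then to neighborhoods in $P^*$, we get
\[
e(P^*,Q^*)=4e(P^*,Q)+o(N^2)=16e(P,Q)+o(N^2)=o(N^2).
\]
This is impossible, because $F$ is wide.
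\end{proof}

\section{The non-extreme case}\label{sec:nonext}

We prove Theorem~\ref{thm:nonext} by the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Steps~1 and~2 follow the plan that Han and Zhao~\cite{HZ} used for clique factors. Step~3 combines regularity with fractional tilings, as in~\cite{MS}. Step~4 is a stability version of an argument of Lo and Markstr\"om~\cite{LM}. Assume that no subsequence is extremal.

\paragraph{Step 1: Three properties of $G$.}
Given $\alpha>0$, call two vertices of one class \emph{linked} if their common neighborhood contains at least $\alpha N^{t-1}$ copies of $K_{t-1}$. We claim that the following hold for some constant $\alpha>0$ and all large $N$.
\begin{itemize}
\item[(a)] Any $t$ sets of size at least $(1/t-\alpha)N$, one in each class, span at least $\alpha N^2$ edges.
\item[(b)] If $t=3$, any three sets of size at least $(2/3-\alpha)N$, one in each class, span at least $\alpha N^3$ triangles.
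\item[(c)] For any two vertices of one class that are not linked, at least $\alpha N$ vertices are linked to both.
\end{itemize}
If not, one of these fails along a subsequence with $\alpha=o(1)$, and we show that this subsequence is extremal. That is clear for (a). If $t=2$ and (c) fails for $x,y\in V_1$, then at least $N/2-o(N)$ vertices of $V_1$ are not linked to one of them, say $x$. These vertices form a sparse pair with $N(x)$, as required. For $t=3$ we use the following observation.

\begin{quote}\itshape
Let $X\subseteq V_2\cup V_3$ have at least $2N/3-o(N)$ vertices in each of the two classes. Let $W\subseteq V_1$, and suppose that $S(w)=N(w)\cap X$ spans $o(N^2)$ edges for every $w\in W$. Then, for $y\in W$, the set $S(y)$ consists of two thirds, and all but at most $N/3+o(N)$ vertices of $W$ have $o(N)$ neighbors in $S(y)$.
\end{quote}

To prove it, let every $S(w)$ span at most $\eta^2N^2$ edges, where $0<\eta=o(1)$. For $j=2,3$, the set $S_j(w)=S(w)\cap V_j$ has size at least $N/3-o(N)$. Some vertex of $S_{5-j}(w)$ has $o(N)$ neighbors in it, so it is a third.

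Suppose that $w\in W$ has at least $2\eta N$ neighbors in $S(y)$, say with $|S_2(w)\cap S_2(y)|\ge\eta N$. Some vertex of this intersection has at most $2\eta N$ neighbors in $S_3(w)\cup S_3(y)$, so this union is a third. Then $|S_3(w)\cap S_3(y)|\ge\eta N$, and in the same way $S_2(w)\cup S_2(y)$ is a third. Thus $w$ has $o(N)$ neighbors in $(X\cap V_2)\setminus S(y)$, a set of at least $N/3-o(N)$ vertices. Counting non-edges at this set shows that there are at most $N/3+o(N)$ such $w$. This proves the observation.

If (b) fails for $X_1,X_2,X_3$, apply the observation with $X=X_2\cup X_3$ and with $W$ containing all but $o(N)$ vertices of $X_1$.

If (c) fails for $x,y\in V_1$, apply it with $X=N(x)$ and with $W\ni y$ the set of vertices of $V_1$ not linked to $x$. Then apply it with $x$ and $y$ interchanged. Both applications concern the set $N(x)\cap N(y)$, and the two sets $W$ cover all but $o(N)$ vertices of $V_1$.

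In either case, at least $N/3-o(N)$ vertices of $V_1$ have $o(N)$ neighbors in a fixed sparse pair of thirds in $(V_2,V_3)$. So the subsequence is extremal, and (a)--(c) follow.

\paragraph{Step 2: An absorbing set.}
Put $b=th$ and $\ell=2b^2$. Let $x,y\in V_i$ be linked. Each $K_{t-1}$ in $N(x)\cap N(y)$ has at least $N/t-o(N)$ common neighbors in $V_i$. By supersaturation, $V_i\cup(N(x)\cap N(y))$ contains $\Omega(N^b)$ tiles. Deleting a vertex of $V_i$ from each gives $\Omega(N^{b-1})$ sets of size $b-1$ that form a tile with $x$ and also with $y$.

It follows that any two vertices $x,y$ of a class have $\Omega(N^{2b-1})$ \emph{connectors}, that is, sets $C$ of size $2b-1$ for which both $C\cup\{x\}$ and $C\cup\{y\}$ can be tiled. If $x$ and $y$ are linked, add a disjoint tile to one of the sets just found. If they are not, use (c) to choose $w$ linked to both, and combine $w$ with one such set for $x,w$ and one for $w,y$. Here and below, the choices that repeat a vertex are of lower order.

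Let $U$ have $h$ vertices in each class. Choose a tile, pair its vertices with those of $U$ within classes, and add a connector for each pair. This gives $\Omega(N^\ell)$ sets $Z$ of size $\ell$, disjoint from $U$, that \emph{absorb} $U$: both $Z$ and $Z\cup U$ can be tiled. So a uniformly random $\ell$-set absorbs $U$ with probability at least a constant $c>0$ that does not depend on $U$.

Fix a constant $\gamma>0$, small in terms of $\alpha$, $c$ and $h$, and choose $\lfloor\gamma N\rfloor$ independent random $\ell$-sets. By Chernoff's bound, with probability $1-o(1)$ every $U$ is absorbed by at least $c\gamma N/2$ of them. The expected number of chosen sets that meet another is $O(\gamma^2N)$, so with probability at least $1/2$ there are at most $c\gamma N/4$ such sets. Fix an outcome with both properties. Discard the sets that meet another and those that cannot be tiled, and let $D$ be the union of the rest.

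Then $D$ can be tiled and $|D|\le\ell\gamma N$. It now suffices to tile $G-D$ leaving at most $c\gamma N/4$ vertices in each class. Indeed, the leftover splits into sets $U$ as above, and each can be given its own absorbing set.

\paragraph{Step 3: Reduction to a fractional tiling.}
Fix constants $\eps\ll\rho\ll c\gamma$, and apply the degree form of the Regularity Lemma to $G-D$ (see~\cite{KS}, and~\cite{MS} for the partite form). It gives the following. Each class splits into at most $\eps N$ leftover vertices and $k$ clusters of a common size $L$, where $1/\eps\le k\le M(\eps)$. After deleting at most $(\rho+\eps)N$ edges from each vertex to each other class, every pair of clusters from different classes is $\eps$-regular, with density $0$ or greater than $\rho$.

Let $R\in\G_t(k)$ be the graph on the clusters whose edges are the pairs of positive density. Its non-degree is at most some integer $d$ with $k/t\le d\le(1/t+O(\gamma))k$. Only $O(\rho N^2)$ edges were deleted, and they lie in $O(\rho N^3)$ triangles. So (a) and (b) give:
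\begin{itemize}
\item[(a$'$)] Any $t$ sets of at least $(1/t-\alpha/2)k$ clusters, one in each class, span an edge of $R$.
\item[(b$'$)] If $t=3$, any three sets of at least $(2/3-\alpha/2)k$ clusters, one in each class, span a triangle of $R$.
\end{itemize}

In Step~4 we find a \emph{fractional factor} of $R$: weights $\lambda_K\ge0$ on the copies $K$ of $K_t$ that add up to $1$ at every cluster. By the standard embedding lemma for regular pairs~\cite{KS}, any subsets of size at least $\rho L$ of the $t$ clusters of $K$ span a tile. We can therefore greedily take $\lfloor(1-\rho)\lambda_KL/h\rfloor$ tiles from the clusters of each $K$, all disjoint. At most $(\rho+\eps)N+O(1)\le c\gamma N/4$ vertices remain in each class, as required.

\paragraph{Step 4: Finding the fractional factor.}
Let $t=2$. If $R$ has no perfect matching, Hall's theorem gives nonempty sets $X,Y$ in different classes with no edge between them and with $|X|+|Y|>k$. Both have size at most $d$, so both have size greater than $k-d$. This contradicts (a$'$).

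Let $t=3$. By Farkas' lemma, a fractional factor exists provided that every weighting $\omega:V(R)\to\mathbb R$ with nonnegative sum on each triangle has nonnegative total. Given such an $\omega$, order each class by nondecreasing weight. Call its first $d$ clusters \emph{low} and its last $k-2d$ clusters \emph{high}. Then
\begin{equation}\label{eq:weights}
\omega(x)+\omega(y)+\omega(z)\ge0
\end{equation}
whenever $x,y,z$ lie in different classes, $y$ is not low, and $z$ is high. To see this, take the first cluster $x'$ in the class of $x$, its first neighbor $y'$ in the class of $y$, and their first common neighbor $z'$. These form a triangle, and their positions are at most $1$, $d+1$ and $2d+1$. So they come no later than $x$, $y$ and $z$, respectively.

Put $m=3d-k$, so that $0\le m=O(\gamma k)$. We greedily remove $5m$ disjoint triangles. First use (b$'$) to remove $2m$ triangles with no high cluster. Then remove $3m$ triangles with at least two low clusters each. This is possible because (a$'$) supplies an edge between unused low clusters, and its ends have at least $k-2d>5m$ common neighbors.

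Each class now has $k'=k-5m$ clusters. Of the $3k'$ remaining clusters, at most $3d-6m=k'$ are low and at least $3(k-2d)-3m=k'$ are high. We can therefore color them with colors $1,2,3$, each used $k'$ times, so that all low clusters get color $1$ and only high clusters get color $3$.

The $3\times3$ matrix that counts these clusters by class and color has all row and column sums equal to $k'$. By Hall's theorem it is a sum of permutation matrices. So the remaining clusters split into triples that each meet all three classes and all three colors. Every such triple satisfies~\eqref{eq:weights}, and the removed triangles also have nonnegative weight. Hence the total weight is nonnegative. This completes the proof of Theorem~\ref{thm:nonext}.\qed

\end{document}
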